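\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mthm}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\bM}{\overline{M}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\bg}{\overline{g}}
\newcommand{\bnab}{\overline{\nabla}}
\newcommand{\bR}{\overline{R}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Oup}{\mathbf{O}^{\uparrow}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The Cauchy problem for Lorentzian holonomy]{The Cauchy problem for arbitrary Lorentzian holonomy, maximal developments, and geodesic completeness}
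\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leistner and Lischewski solved the smooth Cauchy problem for Lorentzian metrics whose holonomy fixes a null vector. We settle the corresponding problem for every Lie subgroup $H$ of the orthochronous Lorentz group. It is well posed if and only if the Lie algebra of $H$ contains no boost. In that case there is a unique maximal globally hyperbolic development, and it has the same holonomy group as the initial data. In the presence of a boost uniqueness fails, and existence holds for all data precisely when the Lie algebra is indecomposable. For compact initial manifolds we prove that the maximal development is geodesically complete if and only if it has a parallel causal vector field. In particular, spatially compact globally hyperbolic manifolds with holonomy of type~3 are always incomplete. We also determine all developments with a parallel null line.
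\end{abstract}

\maketitle

\section{Background and main results}

A subalgebra of $\so(1,n)$ is called \emph{indecomposable} if it has no proper non-zero invariant subspace on which the metric is non-degenerate. Apart from $\so(1,n)$ itself, such algebras preserve a null line, and B\'erard-Bergery and Ikemakhen \cite{BI} divided them into four types. Types 2 and 4 annihilate the null line, whereas types 1 and 3 rescale it. Those that are holonomy algebras were determined in \cite{Le,Ga}. In order to produce globally hyperbolic manifolds with such holonomy, Baum, Leistner and Lischewski \cite{BLL} proposed to solve a Cauchy problem. They treated parallel null vector fields, for which the metric $g$ and the Weingarten tensor $W$ of the initial manifold $M$ must satisfy
\begin{equation}\label{cons}
\nabla U+uW=0,\qquad u=|U|>0,
\end{equation}
for some vector field $U$, and they proved existence for analytic data. The main theorem of Leistner and Lischewski \cite[Theorem 1]{LL} removes the analyticity: smooth solutions of \eqref{cons} extend to a globally hyperbolic metric $-\widetilde\lambda^2dt^2+g_t$ with a parallel null vector field on a neighbourhood of $\{0\}\times M$ in $\rr\times M$, and $\widetilde\lambda|_M$ can be prescribed. Parallel null spinors were treated in \cite{Li}.

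Following a remark of Chru\'sciel, Seipel \cite{Se} found a simpler proof, see the account in \cite{AKM}. The solution can in fact be written down as a Killing development in the sense of \cite{BC}; see \cite[Proposition 2.7]{AGK}, and \cite[Theorem 4.5]{AG} for parallel timelike vector fields. In dimension four, Shahbazi \cite{Sh} proved existence and uniqueness for spinors that are parallel with skew torsion, and he obtained the maximal development under a completeness assumption on the data. All of these results concern structures that include a causal Killing field. They do not apply to holonomy of type 1 or 3, nor to disconnected groups that fix no causal vector. Here we decide existence and uniqueness for all groups.

Let $M$ be a connected manifold of dimension $n$. \emph{Initial data} on $M$ consist of a Riemannian metric $g$ and a symmetric endomorphism field $W$, which we also regard as a bilinear form. They define a Lorentzian vector bundle $E=\rr T\oplus TM$, with $T$ a future-directed unit vector orthogonal to $TM$, and a metric connection $D$ on $E$,
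\begin{equation}\label{D}
D_XT=-W(X),\qquad D_XY=\nabla_XY-W(X,Y)T .
\end{equation}
A \emph{development} is a time-oriented Lorentzian manifold $(\bM,\bg)$ that contains $M$ as a spacelike Cauchy hypersurface and induces $(g,W)$ on it. Then $T\bM|_M=E$, and the Levi-Civita connection restricts to $D$. An \emph{embedding} of one development into another is an isometric open embedding that preserves the time orientation and is the identity on $M$.

Fix $o\in M$ and identify $E_o$ with $\rr^{1,n}$. Let $H$ be a Lie subgroup of the orthochronous Lorentz group $\Oup(1,n)$, with Lie algebra $\h$. It need not be closed, and it may have countably many components. We speak of \emph{$H$-data} if
\begin{equation}\label{Hcons}
\Hol_o(D)\subset H,
\end{equation}
and of an \emph{$H$-development} if $\Hol_o(\bM,\bg)\subset H$. Condition \eqref{Hcons} is necessary for the existence of an $H$-development. For the stabiliser of a null vector it is the constraint \eqref{cons}, which says that $uT-U$ is $D$-parallel.

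By a \emph{boost} we mean an element $a\wedge b\in\so(1,n)\cong\Lambda^2\rr^{1,n}$ such that $a$ and $b$ span a Lorentzian plane. Thus a boost vanishes on the orthogonal complement of that plane. We call $\h$ \emph{boost-free} if it contains no boost.

\begin{mthm}\label{main}
Let $H\subset\Oup(1,n)$ be a Lie subgroup.
\begin{enumerate}
\item If $\h$ is boost-free, then any smooth $H$-data have an $H$-development $(\bM,\bg)$ into which all of their $H$-developments embed. This \emph{maximal development} is unique up to isomorphism, and
\[\Hol_o(\bM,\bg)=\Hol_o(D).\]
\item If $\h$ contains a boost and is indecomposable, then any smooth $H$-data have infinitely many $H$-developments, no two of which are isomorphic near $M$.
\item If $\h$ contains a boost and is decomposable, then there are real analytic $H$-data on the $n$-torus that have no $H$-development. There are also $H$-data with infinitely many $H$-developments, no two of which are isomorphic near $M$.
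\end{enumerate}
\end{mthm}

An algebra that annihilates a causal vector is boost-free. Hence (1) covers parallel causal vector fields, and types 2 and 4. It also covers type 3, because in such an algebra an element that rescales the null line $L$ also rotates $L^\perp/L$. Type 1 and $\so(1,n)$ make up case (2). So existence holds for \emph{every} indecomposable holonomy algebra, while (3) shows that it does not hold for all groups. In case (1) the maximal development does not depend on $H$, and every $D$-parallel tensor extends to a parallel tensor field on it.

The solutions are explicit. If $N$ is a unit vector field on $M$, then by \eqref{D} the null line $\rr(T-N)$ is $D$-parallel if and only if
\begin{equation}\label{consN}
\nabla_XN+W(X)=W(X,N)N\qquad\text{for all }X\in TM.
\end{equation}
For given $g$ and $N$, this equation has a symmetric solution $W$ exactly when $N^\perp$ is integrable, and $W(N,N)$ is then a free function.

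\begin{mthm}\label{line}
Let $(g,W,N)$ satisfy \eqref{consN}, and put $\theta=g(N,\cdot)$ and $\omega=W(N,\cdot)$. Up to isomorphism, the developments on which $\rr(T-N)$ extends to a parallel line bundle are precisely the manifolds
\[\big(\mathcal O,\ \bg_f=g-2\,\theta\,(dv+v\,\omega+f\theta)\big).\]
Here $v$ is the coordinate on $\rr$, the set $\mathcal O\subset\rr\times M$ is an open neighbourhood of $M=\{v=0\}$, the function $f\in C^\infty(\mathcal O)$ satisfies $f=\partial_vf=0$ along $M$, and $M$ is required to be a Cauchy hypersurface of $(\mathcal O,\bg_f)$. The pair $(\mathcal O,f)$ is determined by the development. If $f\not\equiv0$, the holonomy algebra of $\bg_f$ contains a boost.
\end{mthm}

Locally these are Walker metrics \cite{Wa}; see \cite{DR} for their bundle structure and \cite{Bo} for the germs of each of the four types. The metric $\bg_0$ is a version of the Killing development that is twisted by the connection of the null line bundle. Since $\partial_v$ need not be a Killing field, its Levi-Civita connection is in general not the pull-back of $D$. The main step towards Theorem \ref{main}(1) is to show that the difference takes values in $\h$.

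In \cite{BLL} it was asked when solutions exist for all times. The invariant form of this question asks for geodesic completeness, and for compact $M$ it has the following answer.

\begin{mthm}\label{complete}
Let $M$ be compact, let $(g,W)$ be initial data for which $\hol_o(D)$ is boost-free, and let $\bM$ be the maximal development. The following are equivalent:
\begin{enumerate}
\item $\bM$ is geodesically complete;
\item $\bM$ is timelike geodesically complete or null geodesically complete;
\item $E$ has a $D$-parallel causal section.
\end{enumerate}
Consequently, if a globally hyperbolic manifold with compact Cauchy hypersurface is timelike or null geodesically complete, then it has a parallel causal vector field or its holonomy algebra contains a boost.
\end{mthm}

Thus holonomy of type 3 forces both timelike and null incompleteness in the spatially compact case, without any energy condition. Example \ref{type3} shows that such data exist. For a null section, the completeness of the Killing development also follows from the theorem of Mehidi and Zeghib \cite{MZ}, and for flat data the result is contained in Barbot's classification \cite{Ba}. The new part is the implication from (2) to (3) in general.

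Finally we return to the gauge used in \cite{BLL,LL}.

\begin{mthm}\label{lapse}
\leavevmode
\begin{enumerate}
\item Let $\lambda\in C^\infty(M)$ be positive. Every development is isomorphic to one of the form $(\rr\times M,-\widetilde\lambda^2dt^2+g_t)$ with $\widetilde\lambda(0,\cdot)=\lambda$, in which all levels of $t$ are Cauchy hypersurfaces.
\item For the solution $M=\rr$, $g=dx^2$, $W=0$, $U=\partial_x$ of \eqref{cons} there is a positive function $\widetilde\lambda\in C^\infty(\rr\times M)$ such that no smooth metric $-\widetilde\lambda^2dt^2+g_t$ near $(0,0)$ induces these data and has a parallel null vector field.
\end{enumerate}
\end{mthm}

Part (1) is a small addition to a theorem of Bernal and S\'anchez \cite{BS}, compare also \cite{Mu}. Together with Theorem \ref{main} it gives \cite[Theorem 1]{LL} on all of $\rr\times M$. In the analytic category the lapse can be prescribed on the whole of $\rr\times M$ \cite[Theorem 1]{BLL}. Part (2) shows that this statement fails for smooth functions when $n=1$; we do not decide it for $n\ge2$.

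After the preliminaries in Section \ref{prel}, we compute the connection of $\bg_f$ and prove Theorem \ref{line} in Section \ref{secline}. Theorem \ref{main} is proved in Sections \ref{secfree} and \ref{secboost}, and Theorems \ref{complete} and \ref{lapse} in Sections \ref{seccomplete} and \ref{seclapse}.

\section{Preliminaries}\label{prel}

All objects are smooth, $M$ has no boundary, and causal vectors are non-zero. For $1$-forms we write $2\alpha\beta=\alpha\otimes\beta+\beta\otimes\alpha$.

\subsection{Boosts}
Our convention is $(a\wedge b)c=\la a,c\ra b-\la b,c\ra a$. A boost has two null eigenlines with eigenvalues $\pm\mu\ne0$, and its kernel is their spacelike orthogonal complement.

\begin{Lemma}\label{boostcrit}
Let $V$ be null and let $A\in\so(1,n)$ satisfy $\la AY,Z\ra=0$ for all $Y,Z\in V^\perp$. If $AV\neq0$, then $A$ is a boost.
\end{Lemma}

\begin{proof}
A $2$-form that vanishes on the kernel of $V^\flat$ is divisible by $V^\flat$. So $A=V\wedge X$ for some $X$, and $AV=-\la X,V\ra V$. If $\la X,V\ra\ne0$, then $V$ and $X$ span a Lorentzian plane.
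\end{proof}

The next lemma is a well-known consequence of the theorem of Di Scala and Olmos \cite{DO} that no proper subalgebra of $\so(1,k)$ acts irreducibly on $\rr^{1,k}$.

\begin{Lemma}\label{structure}
If $\h\subset\so(1,n)$ preserves no causal line, then it preserves a Lorentzian subspace $F$ with $\dim F\ge3$ and $\so(F)\subset\h$. In particular, a boost-free algebra preserves a causal line, and so does an indecomposable algebra other than $\so(1,n)$.
\end{Lemma}

\begin{proof}
Let $F$ be minimal among the invariant subspaces that contain a timelike vector. An invariant subspace $F'\subset F$ is non-degenerate, since otherwise $F'\cap F'^\perp$ is an invariant null line. Hence $F'$ or $F\cap F'^\perp$ contains a timelike vector, and so $F$ is irreducible. By \cite{DO} the restriction $\h\to\so(F)$ is onto, and $\dim F\geq 3$ because there is no invariant causal line. Thus $\so(F)$ is simple and non-compact. The kernel of $\h\to\so(F^\perp)$ is an ideal in $\so(F)$. It is not zero, because a subalgebra of $\so(F^\perp)$ has no non-compact simple quotient. So it equals $\so(F)$.
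\end{proof}

\subsection{Initial data}\label{abstractdata}
The inclusion $TM\to E$ is a $d^D$-closed $E$-valued $1$-form. Therefore the curvature $R$ of $D$ satisfies the first Bianchi identity on $TM$, and hence
\begin{equation}\label{pair}
\la R(X,Y)Z,Z'\ra=\la R(Z,Z')X,Y\ra\qquad\text{for }X,Y,Z,Z'\in TM.
\end{equation}
Conversely, let $D$ be a metric connection on $M\times\rr^{1,n}$ and let $\vartheta$ be an $\rr^{1,n}$-valued $1$-form such that $d^D\vartheta=0$ and $g=\la\vartheta,\vartheta\ra$ is positive definite. Identify $TM$ with its image under $\vartheta$ and let $T$ be the future unit normal. Then $W(X,Y)=\la D_XY,T\ra$ is symmetric, and the tangential part of $D$ is metric and torsion-free. So $D$ is the connection \eqref{D} of the data $(g,W)$. Our examples will be given in this form.

\subsection{Developments}
We use the following facts from causality theory.
\begin{itemize}
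\item[(C1)] In a development there are no closed causal curves, every inextendible causal curve meets $M$ exactly once, and $M$ is a deformation retract \cite[Chapter 14]{ON}.
\item[(C2)] Let $M$ be a closed acausal spacelike hypersurface of a time-oriented Lorentzian manifold. Let $\Dom(M)$ be the set of points $q$ such that every inextendible causal curve through $q$ meets $M$. Then $\Dom(M)$ is open and $M$ is a Cauchy hypersurface in it \cite[Lemma 14.43]{ON}. By (C1) it contains every open neighbourhood of $M$ in which $M$ is a Cauchy hypersurface.
\item[(C3)] For a compact subset $K$ of a development, $(J^+(K)\cup J^-(K))\cap M$ is compact \cite[Appendix A.5]{BGP}.
\item[(C4)] A non-empty open subset of a connected Lorentzian manifold which is timelike or null geodesically complete is the whole manifold \cite[Chapter 6]{BEE}.
\end{itemize}
We apply (C2) to metrics on $\rr\times M$ for which $M=\{v=0\}$ is spacelike and $\partial_v$ is future-directed causal along $M$. On a future-directed causal curve, $v$ then has positive derivative at each of its zeros, so $M$ is acausal.

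An embedding of developments is unique if it exists, since its differential along $M$ is determined. By (C1), every loop at $o$ in a development is homotopic to a loop in $M$, and therefore
\begin{equation}\label{holprod}
\Hol_o(\bM,\bg)=\Hol_o(D)\cdot\Hol^0_o(\bM,\bg).
\end{equation}

\section{Parallel causal lines and the proof of Theorem \ref{line}}\label{secline}

Let $L\subset E$ be a $D$-parallel causal line bundle and $V$ a future-directed section of it. If $L$ is timelike, we take $V$ of constant length. Define $1$-forms $\omega$ and $\theta$ on $M$ by
\[DV=\omega\otimes V,\qquad\theta(X)=-\la V,X\ra .\]
From $D_XY-D_YX=[X,Y]$ we obtain
\begin{equation}\label{dtheta}
d\theta=\omega\wedge\theta .
\end{equation}
If $L$ is timelike, then $\omega=0$, and we put $\xi=0$. If $L$ is null, then $\theta$ has no zeros and $d\omega\wedge\theta=0$. So there is a unique vector field $\xi$ on $M$ with
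\begin{equation}\label{xi}
d\omega=\theta\wedge\xi^\flat,\qquad\theta(\xi)=0 .
\end{equation}

\subsection{The model metrics}
Let $\pi:\rr\times M\to M$ be the projection. We omit it when pulling back forms and sections. Let $f$ be a function on a neighbourhood of $M$ with $f=\partial_vf=0$ along $M$. In the timelike case we only allow $f=0$. Since $E=TM\oplus L$, the $\pi^*E$-valued $1$-form
\[\Theta_f=d\pi+(dv+v\,\omega+f\theta)\otimes V\]
is an isomorphism from the tangent bundle onto $\pi^*E$, and we use it to identify the two. It induces the time-oriented Lorentzian metric
\begin{equation}\label{model}
\bg_f=\la\Theta_f,\Theta_f\ra=g-2\,\theta\,(dv+v\,\omega+f\theta)+\la V,V\ra\,dv^2 .
\end{equation}

\begin{Lemma}\label{LC}
Define a section $Z$ of $\pi^*E$ by $\la Z,\Theta_f(\cdot)\ra=v\,\xi^\flat-df-2f\omega$. The Levi-Civita connection of $\bg_f$ is
\begin{equation}\label{conn}
\bnab=\pi^*D+\theta\otimes(V\wedge Z).
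\end{equation}
The metric $\bg_f$ induces $(g,W)$ on $M$, and $\bnab V=(\omega+(\partial_vf)\,\theta)\otimes V$. For $f=0$ we have $Z=v\,\xi$.
\end{Lemma}

\begin{proof}
In the timelike case $Z=0$ and $d^D\Theta_0=0$, which proves the claim. Let $L$ be null and write $\beta=v\,\xi^\flat-df-2f\omega$. By \eqref{dtheta} and \eqref{xi},
\[d^D\Theta_f=\big(v\,d\omega+df\wedge\theta+2f\,\omega\wedge\theta\big)\otimes V=(\theta\wedge\beta)\otimes V .\]
On the other hand $(V\wedge Z)\Theta_f=-\theta\otimes Z-\beta\otimes V$, so the second term in \eqref{conn} contributes $-(\theta\wedge\beta)\otimes V$ to the torsion. Thus \eqref{conn} is metric and torsion-free. Along $M$ we have $Z=0$, so $\bnab$ restricts to $D$. Finally $(V\wedge Z)V=-\beta(\partial_v)V=(\partial_vf)V$, and $\la\xi,\Theta_0(\cdot)\ra=\xi^\flat$ because $\xi\perp V$.
\end{proof}

In particular the lines $v\mapsto(v,x)$ are geodesics, and for $X\in TM$ the curvature satisfies
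\begin{equation}\label{fvv}
\bR(\partial_v,X)V=(\partial_v^2f)\,\theta(X)\,V .
\end{equation}

\subsection{The normal form}
\begin{Proposition}\label{normal}
Let $(\bM,\bg)$ be a development on which $L$ extends to a parallel line bundle, and let $\mathcal O\subset\rr\times M$ be the domain of the map $\Phi(v,x)=\exp_x(vV)$. Then $\Phi:\mathcal O\to\bM$ is a diffeomorphism and $\Phi^*\bg=\bg_f$ for some $f$ as above. If the holonomy algebra of $\bg$ is boost-free, then $f=0$.
\end{Proposition}

\begin{proof}
Up to parametrisation, each point of $\bM$ lies on a unique maximal geodesic tangent to the parallel line bundle. This geodesic is causal, so it meets $M$ exactly once. Hence $\Phi$ is bijective.

Identify $\Phi^*T\bM$ with $\pi^*E$ by parallel transport along the $v$-lines. The pulled-back connection satisfies $\bnab_{\partial_v}=\partial_v$ and $\bnab V=\overline\omega\otimes V$, where $\overline\omega(\partial_v)=0$ and $\overline\omega=\omega$ at $v=0$. The differential of $\Phi$ becomes a $\pi^*E$-valued form $\Theta$ with $\Theta(\partial_v)=V$. For a vector field $X$ on $M$, the vanishing of the torsion gives $\partial_v\Theta(X)=\overline\omega(X)V$. Therefore
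\begin{equation}\label{Theta}
\Theta(X)=X+\Big(\int_0^v\overline\omega(X)\,dv'\Big)V .
\end{equation}
So $\Theta$ is invertible and $\Phi$ is a diffeomorphism. If $L$ is timelike, then $\overline\omega=0$ and $\Theta=\Theta_0$.

Let $L$ be null. The curvature of $\bg$ preserves $\rr V$ and $V^\perp$. For $Y,Y'\in V^\perp$ and any $X$, the Bianchi identity therefore gives $\la\bR(Y,Y')X,V\ra=0$, that is,
\begin{equation}\label{leafflat}
\bR(Y,Y')V=0\qquad\text{for }Y,Y'\in V^\perp .
\end{equation}
For $X\in TM$ we have $\bR(V,\Theta X)V=(\partial_v\overline\omega)(X)V$ and $\la\Theta X,V\ra=-\theta(X)$. By \eqref{leafflat} it follows that $\partial_v\overline\omega=k\theta$ for a function $k$. Let $f$ solve $\partial_v^2f=k$ with $f=\partial_vf=0$ at $v=0$. Then \eqref{Theta} says that $\Theta=\Theta_f$.

If $f\not\equiv0$, then $k\ne0$ at some point. There we put $A=\bR(V,\Theta X)$ with $\theta(X)=1$. Then $AV\neq0$, and for $Y,Y'\in V^\perp$ we have $\la AY,Y'\ra=\la\bR(Y,Y')V,\Theta X\ra=0$. By Lemma \ref{boostcrit}, $A$ is a boost, and it lies in the holonomy algebra at that point.
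\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
Apply Lemma \ref{LC} and Proposition \ref{normal} to $V=T-N$. If $(\mathcal O,\bg_f)$ is a development, then by (C1) it meets each $v$-line in an interval containing $0$. These intervals are maximal geodesics, so the map $\Phi$ of this development is the identity of $\mathcal O$. Hence $(\mathcal O,f)$ is determined by the isomorphism class.
\end{proof}

\section{Proof of Theorem \ref{main}: groups without boosts}\label{secfree}

\subsection{The algebraic step}
We have to show that the term $V\wedge\xi$ in \eqref{conn} does not enlarge the holonomy. For an algebra $\h$ that preserves a null line $\rr V$, define $\chi\in\h^*$ by $AV=\chi(A)V$. The first lemma is in the spirit of \cite{BI}.

\begin{Lemma}\label{split}
If $\chi\ne0$, there is an $\h$-invariant spacelike subspace $F\subset V^\perp$, possibly zero, such that $V\wedge Y\in\h$ for all $Y\in V^\perp\cap F^\perp$.
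\end{Lemma}

\begin{proof}
Choose $A_0\in\h$ with $\chi(A_0)=1$. It is skew on the Euclidean space $V^\perp/\rr V$ and acts as $-1$ on $\rr^{1,n}/V^\perp$. So it has an eigenvector $V^*\notin V^\perp$ with eigenvalue $-1$, and $V^*$ is null. Let $S=\{V,V^*\}^\perp$. The stabiliser of $\rr V$ is $\p_0\oplus(V\wedge S)$, where $\p_0=\rr\,V\wedge V^*\oplus\so(S)$, and $A_0\in\p_0$. For $A\in\p_0$ and $Y\in S$,
\begin{equation}\label{bracket}
[A,V\wedge Y]=V\wedge(\chi(A)Y+AY).
\end{equation}
Thus the eigenvalues of $\mathrm{ad}\,A_0$ have real part $1$ on $V\wedge S$, while they have real part $0$ on $\p_0$. Since $\h$ is invariant under $\mathrm{ad}\,A_0$, we get $\h=(\h\cap\p_0)\oplus(V\wedge S_1)$ for a subspace $S_1\subset S$. By \eqref{bracket}, $S_1$ is invariant under $\h\cap\p_0$. Hence so is $F=S\cap S_1^\perp$, and $V\wedge S_1$ annihilates $F$. Finally $V^\perp\cap F^\perp=\rr V\oplus S_1$.
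\end{proof}

\begin{Lemma}\label{key}
Let $L\subset E$ be a parallel null line bundle, and assume that $\hol_o(D)$ is boost-free. Then $(V\wedge\xi)_x\in\hol_x(D)$ for all $x\in M$.
\end{Lemma}

\begin{proof}
We work in $E_x$ with the boost-free algebra $\h=\hol_x(D)$. It contains $R(X,Y)$ for all $X,Y\in T_xM$, and
\begin{equation}\label{chiR}
\chi(R(X,Y))=(\theta\wedge\xi^\flat)(X,Y).
\end{equation}
If $\chi=0$, then $\xi_x=0$. Otherwise let $F$ be as in Lemma \ref{split}. Since $\xi\perp V$, it suffices to prove $\xi\perp F$.

Let $Y_0\in F$. As $E_x=T_xM\oplus\rr V$, there is $c\in\rr$ with $Y=Y_0+cV\in T_xM$. The Lorentzian space $F^\perp$ contains $V$ and is not contained in $V^\perp$. So there is $X\in T_xM\cap F^\perp$ with $\theta(X)=1$. Put $A=R(X,Y)$. For $Z,Z'\in T_xM\cap V^\perp$, the symmetry \eqref{pair} gives
\[\la AZ,Z'\ra=-\la X,R(Z,Z')Y_0\ra-c\,\la X,R(Z,Z')V\ra=0 .\]
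Here the first term vanishes because $F$ is invariant, and the second by \eqref{chiR}. Since $V^\perp=\rr V\oplus(T_xM\cap V^\perp)$ and $AV\in\rr V$, the form $\la A\,\cdot,\cdot\ra$ vanishes on $V^\perp$. As $A$ is not a boost, Lemma \ref{boostcrit} and \eqref{chiR} yield $0=\chi(A)=\la\xi,Y\ra=\la\xi,Y_0\ra$.
\end{proof}

\subsection{Groups that preserve a causal line}
\begin{Proposition}\label{maxline}
Let $\hol_o(D)$ be boost-free and let $L\subset E$ be a parallel causal line bundle. Then $\bM_L=\Dom(M)\subset(\rr\times M,\bg_0)$ is a development with holonomy group $\Hol_o(D)$. Every development with boost-free holonomy algebra on which $L$ extends to a parallel line bundle embeds into $\bM_L$.
\end{Proposition}

\begin{proof}
By Lemma \ref{LC} and (C2), $\bM_L$ is a development. Let $P\to M$ be the holonomy bundle of $D$. By Lemma \ref{key}, the difference $\bnab-\pi^*D=v\,\theta\otimes(V\wedge\xi)$ takes values in the adjoint bundle of $\pi^*P$. So $\bnab$ is a connection on $\pi^*P$, and its holonomy group lies in $\Hol_o(D)$. The opposite inclusion holds for every development. The last assertion follows from Proposition \ref{normal} and (C2).
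\end{proof}

This proves Theorem \ref{main}(1) when $H$ preserves a causal line. By Lemma \ref{structure} this includes all connected $H$.

\subsection{The general case}\label{descent}
Let $\h$ be boost-free. Lift the given $H$-data to the universal cover $\tM$, with deck group $\Gamma$. The lifted data are $H^0$-data, where $H^0$ is the identity component. So they have a maximal $H^0$-development $\mathcal N$, and at each point of $\tM$ its holonomy algebra is that of the lifted connection.

Each $\gamma\in\Gamma$ preserves the lifted data. Therefore $\mathcal N$, with $\tM$ embedded by means of $\gamma^{-1}$, is again an $H^0$-development. By maximality, $\gamma$ extends to an isometric embedding $\mathcal N\to\mathcal N$ that preserves the time orientation. These extensions are unique, so they define an action of $\Gamma$ on $\mathcal N$ by isometries.

This action is properly discontinuous. Indeed, for a compact set $K\subset\mathcal N$, the set $K'=(J^+(K)\cup J^-(K))\cap\tM$ is compact by (C3). If $\gamma K$ meets $K$, then $\gamma K'$ meets $K'$, and this happens for only finitely many $\gamma$.

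The action is also free. If $\gamma$ fixes a point $q$, then $\gamma$ has finite order. By averaging, it fixes a timelike vector at $q$. Hence it fixes the corresponding maximal geodesic pointwise. This geodesic meets $\tM$, and so $\gamma=1$.

Put $\bM=\mathcal N/\Gamma$. An inextendible timelike curve in $\bM$ lifts to one in $\mathcal N$, so it meets $M$ exactly once. Thus $\bM$ is a development with holonomy algebra $\hol_o(D)$, and \eqref{holprod} gives $\Hol_o(\bM,\bg)=\Hol_o(D)\subset H$.

Let $\bM'$ be any $H$-development. By (C1) its universal cover is an $H^0$-development of $\tM$ with deck group $\Gamma$, and hence embeds into $\mathcal N$. By uniqueness of embeddings this map is $\Gamma$-equivariant, so it descends to an embedding $\bM'\to\bM$. Finally, two maximal developments embed into each other, and both compositions are the identity. This proves Theorem \ref{main}(1).\qed

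\section{Proof of Theorem \ref{main}: groups with boosts}\label{secboost}

An isomorphism between neighbourhoods of $M$ in two developments induces the identity on $E$. To distinguish developments near $M$ it therefore suffices to distinguish their curvature tensors on $E_o$.

\subsection{The indecomposable case}
If $\h=\so(1,n)$, then by \eqref{holprod} every development of $H$-data is an $H$-development. For $c\in\rr$ take $\Dom(M)$ in $\rr\times M$ with the metric
\[-dv^2+e^{cv^2}g(e^{-2vW}\cdot,\cdot).\]
It induces $(g,W)$, and along $M$ the endomorphism $\bR(\cdot,T)T$ differs from its value for $c=0$ by $-c\,\mathrm{Id}$.

Now let $\h\ne\so(1,n)$ be indecomposable and contain a boost $B$. Then $n\ge2$, and by Lemma \ref{structure} the algebra $\h$ preserves a causal line $\rr V$. By indecomposability this line is null, and it is the only invariant null line, since two of them would span an invariant Lorentzian plane. As $H$ normalises $\h$, it preserves $\rr V$.

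The kernel of $B$ is spacelike, so $\chi(B)\neq0$. Hence $V$ lies in the plane of $B$, that is, $B=V\wedge X$ with $X\notin V^\perp$. The subspace $F$ in Lemma \ref{split} must be zero. Therefore
\[V\wedge\rr^{1,n}\subset\h .\]
Given $H$-data, the line $\rr V$ defines a parallel null line bundle in $E$, and $D$ is a connection on a principal $H$-bundle $P$ of frames. For every $f$, the form $\theta\otimes(V\wedge Z)$ in \eqref{conn} takes values in the adjoint bundle of $\pi^*P$. So $\Dom(M)\subset(\rr\times M,\bg_f)$ is an $H$-development. By \eqref{fvv}, the functions $f=cv^2$ give pairwise different curvature tensors at $o$. This proves Theorem \ref{main}(2).

\subsection{The decomposable case}
Let $\h$ be decomposable and contain a boost $B$. Then $\h$ preserves a spacelike subspace $F\ne0$. On $F$ the endomorphism $B$ is skew with real eigenvalues, hence zero. After rescaling $B$, we find an orthonormal basis $e_0,\dots,e_n$ with $e_0$ future-directed and
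\[Be_0=e_1,\quad Be_1=e_0,\quad Be_i=0\ \ (i\ge2),\qquad e_0,e_1\in F^\perp,\quad e_2\in F.\]
On $M=(\rr/2\pi\mathbb Z)^n$ with $o=0$ consider the functions
\[p=\tfrac12\sin x_2,\qquad q=\sin2x_2,\qquad a=1+\tfrac13\sin^3x_2 ,\]
which satisfy $da=pq\,dx_2$. On the bundle $M\times\rr^{1,n}$ put
\[D=d+q\,dx_1\otimes B,\qquad\vartheta=p\,dx_2\otimes e_0+a\,dx_1\otimes e_1+\sum_{i\ge2}dx_i\otimes e_i .\]
Then $d^D\vartheta=(da-pq\,dx_2)\wedge dx_1\otimes e_1=0$, and
\[g=a^2dx_1^2+(1-p^2)dx_2^2+\sum_{i\ge3}dx_i^2\]
is positive definite. By Section \ref{abstractdata} these are real analytic initial data, and their holonomy lies in $\exp(\rr B)\subset H$. At $o$ we have $\vartheta(\partial_i)=e_i$ and
\[R(e_2,e_1)=2B\neq0 .\]
In an $H$-development, however, all curvature endomorphisms at $o$ would preserve $F$. For all $X,Y\in E_o$ this would give
\[\la R(e_2,e_1)X,Y\ra=\la\bR(e_2,e_1)X,Y\ra=\la\bR(X,Y)e_2,e_1\ra=0 .\]
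So there is no $H$-development, not even of a neighbourhood of $o$.

For non-uniqueness, take Euclidean $\rr^n$ with $W=0$, and $\Dom(M)$ for the metrics
\[-dv^2+e^{cv^2}dx_1^2+dx_2^2+\dots+dx_n^2 .\]
Their holonomy lies in $\exp(\rr B)$, and their curvature along $M$ determines $c$. This completes the proof of Theorem \ref{main}.\qed

\section{Geodesic completeness and the proof of Theorem \ref{complete}}\label{seccomplete}

\subsection{A sufficient condition}
The following criterion does not need compactness. Its first part is similar to the criterion in \cite{Sh}.

\begin{Proposition}\label{suff}
Let $V=uT-U$ be a $D$-parallel future-directed causal section of $E$. If $u^{-2}g$ is complete, then $M$ is a Cauchy hypersurface of $(\rr\times M,\bg_0)$. If $g$ is complete and $|W|/u$ is bounded, then $(\rr\times M,\bg_0)$ is geodesically complete.
\end{Proposition}

\begin{proof}
Here $\omega=0$, and the velocity of a curve $(v,x)$ corresponds to
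\[Y=\dot x+\dot vV=u\dot v\,T+(\dot x-\dot vU).\]
If $Y$ is future-directed causal, then $\dot v>0$, and $|\dot x|\le2u\dot v$ because $|U|\le u$. If $u^{-2}g$ is complete, a causal curve therefore has an endpoint at each end at which $v$ is bounded. This proves the first claim.

Since $\bnab=\pi^*D$, the $T$-component of the geodesic equation is $u\ddot v=W(\dot x,\dot x)$. Along a geodesic, $e=\la Y,Y\ra$ and $c=-\la Y,V\ra$ are constant, and
\[|\dot x|^2=\la Y-\dot vV,Y-\dot vV\ra\le e+2c\dot v .\]
Hence $|\ddot v|\le C(1+|\dot v|)$ for some constant $C$. By Gronwall's lemma, $\dot v$ and $|\dot x|$ are bounded on bounded intervals. As $g$ is complete, the velocity stays in a compact subset of the tangent bundle on such intervals, so the geodesic is defined for all times.
\end{proof}

For compact $M$, Propositions \ref{maxline} and \ref{suff} show that (3) implies (1) in Theorem \ref{complete}. Clearly (1) implies (2). For the remaining implication we show that the model has closed timelike curves unless there is a parallel causal section.

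\subsection{Two lemmas}
Given a $1$-form $\theta$, call a piecewise smooth curve $c$ \emph{positive} if $\theta(\dot c)>0$. The set $C$ in the next proof is a component of the foliation in the sense of Novikov \cite{No}.

\begin{Lemma}\label{foliation}
Let $M$ be compact and connected, let $\theta$ be a $1$-form without zeros, and let $d\theta=\omega\wedge\theta$. If $\int_c\omega=0$ for every closed positive curve $c$, then $\omega$ is exact.
\end{Lemma}

\begin{proof}
Write $y\prec z$ if there is a positive curve from $y$ to $z$. This relation is transitive. By a \emph{box} we mean a foliation chart onto the product of an interval and a ball, in which $\theta$ is a positive multiple of $ds$, where $s$ is the first coordinate. In a box, straight segments show that $s(y)<s(z)$ implies $y\prec z$. A positive curve that ends at a point $y$ of a box passes through points of the box with smaller $s$. Therefore $x\prec y$ implies that $x\prec y'$ for all $y'$ in the box with $s(y')>s(y)-\varepsilon$, for some $\varepsilon>0$. The corresponding statement holds for $y\prec x$.

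In particular, the sets $\{y\mid x\prec y\}$ are open. They cover $M$, so those belonging to finitely many points $x_1,\dots,x_k$ cover $M$. Each $x_i$ is preceded by some $x_j$, and hence there is a point $x$ with $x\prec x$. Let
\[C=\{y\in M\mid x\prec y\prec x\}.\]
This set is non-empty, and it contains every point that lies between two of its points with respect to $\prec$. By the above, its intersection with a box is $\{s\in I\}$, where $I$ is an open interval or empty.

For $y\in C$ let $h(y)$ be the integral of $\omega$ along a positive curve from $x$ to $y$. Closing up with a fixed positive curve from $y$ to $x$, we see that this does not depend on the curve. For $y,z\in C$, the difference $h(z)-h(y)$ is the integral of $\omega$ along any positive curve from $y$ to $z$. Using straight segments in boxes, we conclude that $h$ is smooth and that $dh(X)=\omega(X)$ whenever $\theta(X)>0$. Thus $dh=\omega$ on $C$. It remains to show that $C$ has no boundary.

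Near a boundary point, $C$ is one side of a level set of $s$. So the closure $\overline C$ is a compact manifold with boundary, and the pull-back of $\theta$ to the boundary vanishes. Since $dh=\omega$ is smooth on $M$, the function $h$ extends smoothly to $\overline C$. The form $e^{-h}\theta$ is closed and has no zeros on $\overline C$. On a collar of a boundary component $\Sigma$ it therefore equals $\pm d\tau$, where $\tau=0$ on $\Sigma$ and $\tau>0$ off $\Sigma$. As $\Sigma$ is compact, we may take the collar to be $\Sigma\times[0,\varepsilon]$ with second coordinate $\tau$. A point with $\tau=\varepsilon/2$ lies on a closed positive curve, and this curve is contained in $C$. On its part in the collar, $\tau$ attains a minimum in $(0,\varepsilon/2]$. This is impossible, because $\tau$ is strictly monotone along positive curves in the collar.
\end{proof}

The second lemma is a classical fact about isometries of hyperbolic space. We include a proof for convenience.

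\begin{Lemma}\label{elementary}
Let $G\subset\Oup(1,d)$ be a subgroup all of whose elements have only eigenvalues of modulus one. Then $G$ fixes a causal vector.
\end{Lemma}

\begin{proof}
If $G$ is bounded, average a timelike vector over its closure. Otherwise there are $A_i\in G$ with $\|A_i\|\to\infty$ and $A_i/\|A_i\|\to\Lambda\neq0$. The images of $\Lambda$ and of its adjoint are totally null, so $\Lambda=\la b,\cdot\ra a$ with null vectors $a$ and $b$. For $A\in G$ we have $|\mathrm{tr}(AA_i)|\le d+1$, and hence $\la b,Aa\ra=\mathrm{tr}(A\Lambda)=0$. Thus $Aa\in\rr b$ for all $A\in G$, including $A=1$. So $a$ is a common eigenvector. Its eigenvalues are positive and of modulus one, hence equal to $1$.
\end{proof}

\subsection{Completeness implies a parallel causal vector field}
Assume (2) in Theorem \ref{complete}. There are two cases.

\subsubsection*{The algebra $\hol_o(D)$ annihilates no timelike vector}
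By Lemma \ref{structure} it preserves a null line. It preserves at most two. Indeed, the characters of any two invariant null lines add up to zero. With three such lines all characters would vanish, and the sum of two future-directed generators would be an annihilated timelike vector.

The group $\Hol_o(D)$ permutes the invariant null lines. After replacing $M$ and $\bM$ by covers of degree at most two, we therefore have a parallel null line bundle $L$ on $\bM$. By Proposition \ref{normal} and (C4), $\bM$ is all of $(\rr\times M,\bg_0)$.

Suppose that $\int_c\omega\ne0$ for a closed positive curve $c$. Then the linear equation
\[\dot v+\omega(\dot c)\,v=\frac{1+|\dot c|^2}{2\,\theta(\dot c)}\]
has monodromy $\exp(-\int_c\omega)\neq1$, and hence a periodic solution $v$. By \eqref{model}, the velocity of the closed curve $(v,c)$ has square length $-1$. It is future-directed because $\theta(\dot c)>0$. This contradicts (C1).

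By Lemma \ref{foliation} we get $\omega=dh$, and then $e^{-h}V$ is parallel. If we have passed to a double cover, we add to this section its image under the deck transformation. The sum is future-directed causal, and it descends to the original manifold. So (3) holds.

\subsubsection*{The algebra $\hol_o(D)$ annihilates a timelike vector}
On $\tM$ there is a parallel section $V$ with $\la V,V\ra=-1$, and $\theta=dh$ for a function $h$, by \eqref{dtheta}. Then
\[\bg_0=-\big(d(v+h)\big)^2+(g+\theta^2)\]
is the product of a timelike line with a complete simply connected Riemannian manifold. By Proposition \ref{normal} and (C4), this product is the universal cover of $\bM$. By the de Rham theorem it equals $\rr^{1,d}\times Q$, where $d\geq0$ and $Q$ is a Riemannian manifold without non-zero parallel vector fields. The parallel vector fields span the first factor. Hence each deck transformation has the form
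\[\gamma(z,y)=(A_\gamma z+c_\gamma,\gamma_Q(y)),\qquad A_\gamma\in\Oup(1,d).\]

Suppose that some $A_\gamma$ has an eigenvalue off the unit circle. The sum of its generalised eigenspaces for eigenvalues of modulus greater than one is totally null, hence a line, and the same holds for modulus less than one. So there are $\mu>1$ and future-directed null vectors $a,b$ with $A_\gamma a=\mu a$ and $A_\gamma b=\mu^{-1}b$. For $z=r(a-b)$ we get
\[A_\gamma z+c_\gamma-z=r\big((\mu-1)a+(1-\mu^{-1})b\big)+c_\gamma .\]
Fix $y\in Q$. For large $r$ this vector is future-directed timelike, and its length exceeds the distance from $y$ to $\gamma_Q(y)$. Then a timelike curve joins $(z,y)$ to $\gamma(z,y)$. It projects to a closed timelike curve in $\bM$, contradicting (C1).

By Lemma \ref{elementary} the $A_\gamma$ have a common fixed causal vector. It defines a parallel causal vector field on $\bM$, so (3) holds.

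\medskip
For the last statement of Theorem \ref{complete}, choose a smooth spacelike Cauchy hypersurface in the given manifold, and let $H$ be the holonomy group of the manifold. If $\h$ is boost-free, then the manifold embeds into the maximal $H$-development, and by (C4) it equals it. The parallel causal section given by (3) extends, because the two holonomy groups agree.\qed

\begin{Example}\label{type3}
We give data of type 3 on the torus $(\rr/2\pi\mathbb Z)^3$, with coordinates $(s,y,z)$. Let $V,V^*\in\rr^{1,3}$ be null with $\la V,V^*\ra=-1$, and let $e_1,e_2$ be an orthonormal basis of $\{V,V^*\}^\perp$. Define $A_0$ by
\[A_0V=V,\quad A_0V^*=-V^*,\quad A_0e_1=e_2,\quad A_0e_2=-e_1 .\]
The algebra $\h$ spanned by $A_0$, $V\wedge e_1$ and $V\wedge e_2$ is indecomposable of type 3. Put
\begin{align*}
\vartheta&=ds\otimes V^*+dy\otimes e_1+dz\otimes e_2+(\cos y\,dz-ds)\otimes V,\\
D&=d+\tfrac12\sin y\,\big(ds\otimes A_0+dz\otimes V\wedge e_1+(\cos y\,ds-dy)\otimes V\wedge e_2\big).
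\end{align*}
Substitution gives $d^D\vartheta=0$, and $g=2ds^2-2\cos y\,ds\,dz+dy^2+dz^2$ is positive definite. So these are initial data with $\hol_o(D)\subset\h$. The form $\omega=\frac12\sin y\,ds$ has $d\omega\ne0$ at $o=0$. Hence $\hol_o(D)$ contains an element with non-zero $A_0$-component, and by Lemma \ref{key} it contains $V\wedge\xi\neq0$. By \eqref{bracket} it equals $\h$. The maximal development has holonomy algebra $\h$, and it is timelike and null geodesically incomplete.
\end{Example}

\section{The lapse function and the proof of Theorem \ref{lapse}}\label{seclapse}

\subsection{Prescribing the lapse along $M$}
By \cite{BS}, a development can be written as $(\rr\times M,-\beta^2d\tau^2+k_\tau)$, where $M=\{\tau=0\}$ and all levels of $\tau$ are Cauchy hypersurfaces. Put $\mu=\beta(0,\cdot)/\lambda$ and $m=\min(\mu,\frac12)$. Let $(\rho_i)_{i\ge1}$ be a locally finite partition of unity on $M$ with compact supports. Choose $\delta_i>0$ with $\delta_i(\mu-1)\le\frac12$ on the support of $\rho_i$. Then choose $\zeta_i\in C_c^\infty((-1,1))$ with $\zeta_i(0)=0$, $\zeta_i'(0)=1$ and $-\delta_i\le\zeta_i'\le1$. For $\varepsilon_i\in(0,1)$ define
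\[t=\tau+\sum_i\rho_i\,(\mu-1)\,\varepsilon_i\,\zeta_i(\tau/\varepsilon_i).\]
Then $\partial_\tau t=\sum_i\rho_i\,(1+(\mu-1)\zeta_i')\ge m$.

The spatial differential of the $i$-th summand is of order $\varepsilon_i$, and it is supported in a compact set that does not depend on $\varepsilon_i$. For small $\varepsilon_i$ its $k_\tau$-norm is therefore at most $2^{-i-1}m/\beta$ everywhere. Then $t$ has timelike gradient. Since $t=\tau$ for $|\tau|\ge1$, it takes every real value exactly once on each inextendible timelike curve. Its zero set is $M$, and along $M$ we have $dt=\mu\,d\tau$, so that $\bg(\grad t,\grad t)=-\lambda^{-2}$ there. The flow of $\grad t/\bg(\grad t,\grad t)$, starting on $M$, gives the required form. This proves (1).

\subsection{Prescribing the lapse everywhere}
Instabilities of gauges with fixed lapse are known from numerical relativity \cite{KN}. To prove non-existence we use the hodograph transformation, as Aronsson \cite{Ar} did for the Euclidean analogue of equation \eqref{inf} below.

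By Borel's lemma there is a diffeomorphism $\psi$ of $\rr$ with $\psi(0)=0$ and $\psi^{(k)}(0)=(k!)^3$ for all $k\ge1$. Put
\[\widetilde\lambda(t,x)=\exp(-\psi^{-1}(x)),\]
and suppose that a metric as in (2) exists. A Lorentzian surface with a parallel null vector field is flat, and $M$ is a geodesic in it. So near the origin there are coordinates in which the metric is $-dz_0^2+dz_1^2$, with $M=\{z_0=0\}$, $z_1=x$ on $M$, and $\partial t/\partial z_0>0$. Let $p_i$ and $t_{ij}$ denote the first and second derivatives of $t$ with respect to $(z_0,z_1)$. The square length $-\widetilde\lambda^{-2}$ of $\grad t$ is constant along the integral curves of $\grad t$. This means that
\begin{equation}\label{inf}
p_0^2\,t_{00}-2p_0p_1\,t_{01}+p_1^2\,t_{11}=0 .
\end{equation}

On $M$ we have $p_0=\exp(\psi^{-1}(z_1))$ and $p_1=0$, hence $t_{11}=0$ and $t_{01}\neq0$. So $(p_0,p_1)$ are local coordinates. As a function of them, $w=p_0z_0+p_1z_1-t$ has gradient $(z_0,z_1)$, and its Hessian $(w_{ij})$ is the inverse of $(t_{ij})$. Thus \eqref{inf} becomes
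\[p_0^2\,w_{11}+2p_0p_1\,w_{01}+p_1^2\,w_{00}=0 .\]
Substituting $(p_0,p_1)=e^\sigma(\cosh\varphi,\sinh\varphi)$ turns this into the heat equation $w_\sigma=w_{\varphi\varphi}$ near $(0,0)$. Along $\varphi=0$, which corresponds to $M$, we have
\[w_\varphi(\sigma,0)=e^\sigma z_1=e^\sigma\psi(\sigma).\]
Smooth solutions of the heat equation, such as $w_\varphi$, are locally of Gevrey class $2$ in $\sigma$: their $k$-th $\sigma$-derivatives are bounded by $C^{k+1}(k!)^2$ for some $C$ \cite[Section 11.4]{Ho}. So $\psi$ satisfies bounds of this kind near $0$. This contradicts the choice of $\psi$ and proves (2).\qed

\end{document}
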